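\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate,ytableau,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\sfm}{S_M^{f}}
\newcommand{\zr}{\zeta^{\mathrm{reg}}}

\ytableausetup{centertableaux, boxsize=1.3em}

\title[A short proof of the generalized Jacobi-Trudi formula]{A short proof of the generalized Jacobi-Trudi formula\\ for Schur multiple zeta values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the ribbon determinant formula of Bachmann and Charlton, for arbitrary weights and for regularized Schur multiple zeta values. The determinant is expanded directly into the sum over tableaux, one diagonal at a time, by subtracting rows and applying multilinearity. The argument needs no lattice paths, no sign computation and no previously known case of the formula.
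\end{abstract}

\maketitle

\section{Introduction}

In this note we prove the generalized Jacobi-Trudi formula of Bachmann and Charlton \cite[Theorems 2.8 and 3.3]{BC} by elementary row operations. The formula concerns weighted sums over the semi-standard tableaux of a skew diagram, where the weight of an entry may depend on its diagonal. Given an outside decomposition of the diagram into $n$ ribbons, it writes such a sum as an $n\times n$ determinant of sums over ribbons. For Schur functions this is the theorem of Hamel and Goulden \cite{HG}, which contains the Jacobi-Trudi, Giambelli and Lascoux-Pragacz identities.

The proofs known to us are of two kinds. Those in \cite{HG}, \cite{BC} and \cite{FK} use non-intersecting lattice paths, as do the flagged extension in \cite{AY} and the recent sketch in \cite{NP}. Besides the Lindstr\"om-Gessel-Viennot lemma, this approach requires a lattice adapted to the decomposition, a bijection between tableaux and path systems, and a proof that no other pairing of the endpoints contributes.

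The proofs of the second kind start from the Jacobi-Trudi determinant. Chen, Yan and Yang \cite{CYY} transform the determinants of different decompositions into one another, distinguishing four types of diagonals and following the signs by inversion numbers. Kim and Yoo \cite{KY} use the Bazin identity. To reach a statement about tableaux, both need the Jacobi-Trudi formula as an input.

The main case of interest in \cite{BC} is that of Schur multiple zeta values \cite{NPY}, such as
\begin{equation}\label{eq:square}
\zeta\left(\ {\footnotesize\begin{ytableau} b & d\\ a & b\end{ytableau}}\ \right)
=\sum_{\substack{0<y<x\leq y'\\ y\leq z<y'}}\frac{1}{x^a\,(yy')^b\,z^d}
\qquad (a,d\geq 1,\ b\geq 2)\,.
\end{equation}
Cutting this square into a hook and a single box, the formula says that \eqref{eq:square} equals
\begin{equation}\label{eq:squaredet}
\det\begin{pmatrix}
\zr\left(\ {\footnotesize\begin{ytableau} b & d\\ a\end{ytableau}}\ \right) &
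\zr\left(\ {\footnotesize\begin{ytableau} b\\ a\end{ytableau}}\ \right)\\[14pt]
\zr\left(\ {\footnotesize\begin{ytableau} b & d\end{ytableau}}\ \right) &
\zr\left(\ {\footnotesize\begin{ytableau} b\end{ytableau}}\ \right)
\end{pmatrix},
\end{equation}
where the regularization $\zr$ takes care of the cases $a=1$ and $d=1$.

Our proof rests on the fact that the row condition $x\leq y$ and the column condition $y<x$ are negations of each other. When a tableau is filled diagonal by diagonal, a new entry has to satisfy one condition of each kind. One is already built into the row of the matrix belonging to its ribbon. The other is imposed by subtracting the row of the neighbouring ribbon. Repeating this single step turns the determinant into the sum over tableaux (Theorem \ref{thm:main}). Each row stays with its ribbon throughout, so no permutation or sign occurs. In Section \ref{sec:reg} we deduce the regularized formula (Theorem \ref{thm:reg}), and in Section \ref{sec:checker} we recover its application to tableaux with alternating entries $1$ and $3$. The proofs in Sections \ref{sec:det} and \ref{sec:reg} rely on no cited result.

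Subtracting adjacent rows of a determinant to obtain a sum over interlacing sequences is a classical device, familiar from the branching rule for Schur polynomials (see \cite{P}). Tableaux are summed diagonal by diagonal in \cite{BR}. The closest precedents for our method are the works of Hirose, Murahara and Onozuka \cite[Lemma 4.1]{HMO} and Yamamoto \cite[Section 3]{Y}, which combine these two ideas to prove an integral expression for Schur multiple zeta values and its discrete analogue. What we add, and have not found in the literature, is the family of matrices \eqref{eq:Hc}, through which this device proves the ribbon formula itself.

\section{Jacobi-Trudi determinants}\label{sec:det}

A \emph{box} is a pair $(i,j)\in\Z^2$, drawn in row $i$ and column $j$, and its \emph{content} is $j-i$. The skew diagram of two partitions $\mu\subset\lambda$ is $D=\{(i,j)\mid i\geq 1,\ \mu_i<j\leq\lambda_i\}$. It is \emph{convex}: if it contains $(i,j)$ and $(i',j')$ with $i\leq i'$ and $j\leq j'$, then it contains the rectangle spanned by them. We write $D_c$ for the set of its boxes of content $c$, and $D_{\leq c}$ for those of content at most $c$.

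A \emph{Young tableau} of shape $D$ is a map $D\to\Z_{>0}$. A tableau $m$ is \emph{semi-standard} if $m(i,j)\leq m(i,j+1)$ and $m(i,j)<m(i+1,j)$ whenever these entries exist. A tableau $\kk$ is \emph{diagonally constant} if it takes a single value $k_c$ on each $D_c$.

\begin{definition}
Let $A$ be a commutative ring, $f\colon\Z_{>0}\times\Z_{>0}\to A$ a map and $M\in\Z_{>0}$. For a Young tableau $\kk$ of shape $D$ put, as in \cite{BC},
\[
\sfm(\kk)=\sum_{m}\ \prod_{u\in D}f\big(m(u),\kk(u)\big)\,,
\]
where $m$ runs over the semi-standard tableaux of shape $D$ with entries less than $M$.
\end{definition}

\begin{definition}
A \emph{ribbon} is a non-empty edge-connected skew diagram without a $2\times2$ square. It runs from its \emph{starting box} to its \emph{ending box} by steps to the right or upwards, each of which raises the content by one. A partition $\Theta=(\theta_1,\dots,\theta_n)$ of $D$ into ribbons is an \emph{outside decomposition} if no starting box has both its left and its lower neighbour in $D$, and no ending box has both its right and its upper neighbour in $D$.
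\end{definition}

For the rest of this section $D$ is non-empty and edge-connected, so its contents form an interval $[c_0,c_1]$. Let $c_0-1\leq c<c_1$. By convexity the boxes of $D_{c+1}$ are consecutive on their diagonal. Number them $u_1,\dots,u_r$, starting from either end, and let $t_0,\dots,t_r\in\Z^2$ be the boxes of content $c$ such that $u_s$ is adjacent to $t_{s-1}$ and $t_s$. For $r=3$ the two numberings are
\begin{equation}\label{eq:picture}
{\footnotesize\begin{ytableau}
t_0 & u_1\\
\none & t_1 & u_2\\
\none & \none & t_2 & u_3\\
\none & \none & \none & t_3
\end{ytableau}}
\qquad\text{and}\qquad
{\footnotesize\begin{ytableau}
t_3 & u_3\\
\none & t_2 & u_2\\
\none & \none & t_1 & u_1\\
\none & \none & \none & t_0
\end{ytableau}}\ .
\end{equation}
Convexity also gives
\begin{equation}\label{eq:zigzag}
\{t_1,\dots,t_{r-1}\}\subseteq D_c\subseteq\{t_0,\dots,t_r\}\,,
\end{equation}
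the second inclusion because a box of $D_c$ beyond $t_0$ or $t_r$ would force a box of $D_{c+1}$ beyond $u_1$ or $u_r$.

Call a pair of adjacent boxes a \emph{link}. A ribbon $R$ with contents $[c_0,c_1]$ \emph{cuts out} a partition of $D$ into ribbons, namely the connected pieces of the intersections of $D$ with the diagonal translates of $R$. In other words, a link of $D$ lies within one piece exactly when it is parallel to the link of $R$ with the same contents. The following description of outside decompositions is due to \cite{HG} and \cite{CYY}, where $R$ is called the cutting strip.

\begin{lemma}\label{lem:cut}
A partition $\Theta$ of $D$ into ribbons is an outside decomposition if and only if it is cut out by a ribbon. This ribbon $R_\Theta$ is unique up to diagonal translation.
\end{lemma}

\begin{proof}
By \eqref{eq:zigzag}, for $c_0\leq c<c_1$ the links between $D_c$ and $D_{c+1}$ form a non-empty zigzag in which horizontal and vertical links alternate. Call a link used if it lies within a ribbon of $\Theta$. Two consecutive links of a zigzag are never both used, since a ribbon does not repeat a content. The outside condition says precisely that they are never both unused. So it holds if and only if, in each zigzag, the used links are exactly the horizontal ones or exactly the vertical ones. These directions are the steps of $R_\Theta$.
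\end{proof}

\begin{definition}
Let $\Theta=(\theta_1,\dots,\theta_n)$ be an outside decomposition of $D$, let $[p_i,q_i]$ be the interval of contents of $\theta_i$, and let $\kk$ be diagonally constant of shape $D$. For $p_i\leq q_j$ we denote by $R^\kk_\Theta(i,j)$ the part of $R_\Theta$ with contents in $[p_i,q_j]$, with $k_c$ written in the box of content $c$.\footnote{In \cite{BC} the ribbon $R_\Theta$ is described by the property that it contains a diagonal translate of each $\theta_i$. This leaves a step open when a zigzag consists of one unused link, and that step has to be chosen as in Lemma \ref{lem:cut}. For a row of two boxes cut into single boxes, for instance, the formula requires $R_\Theta$ to be a column.} We read $\sfm(R^\kk_\Theta(i,j))$ as $1$ if $p_i=q_j+1$ and as $0$ if $p_i>q_j+1$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.8]{BC}}]\label{thm:main}
Let $\Theta=(\theta_1,\dots,\theta_n)$ be an outside decomposition of an edge-connected skew diagram $D$, and let $\kk$ be a diagonally constant tableau of shape $D$. Then for all $f$ and $M$,
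\[
\sfm(\kk)=\det\Big(\sfm\big(R^\kk_\Theta(i,j)\big)\Big)_{1\leq i,j\leq n}\,.
\]
\end{theorem}

\begin{proof}
Let $H$ be the matrix on the right, $h_1,\dots,h_n$ its rows, and $e_1,\dots,e_n$ the unit row vectors. By a filling we mean a semi-standard tableau with entries in $X=\{1,\dots,M-1\}$. An entry $x$ in a box of content $c$ has weight $w_c(x)=f(x,k_c)$. In a filling of $R_\Theta$, the entries which may follow it form the set
\[
I_c(x)=\begin{cases}
\{y\in X\mid y\geq x\} & \text{if $R_\Theta$ steps to the right from content $c$,}\\
\{y\in X\mid y<x\} & \text{if $R_\Theta$ steps upwards from content $c$.}
\end{cases}
\]

For $c_0\leq c\leq c_1$ and $x\in X$ define $v_c(x)\in A^n$ as follows. If $q_j\geq c$, its $j$-th coordinate is the total weight of the fillings of the part $[c,q_j]$ of $R_\Theta$ that start with $x$, where the factor $w_c(x)$ is omitted. In particular it is $1$ if $q_j=c$. If $q_j<c$, the coordinate is $0$. For $c_0-1\leq c<c_1$ and $I\subseteq X$ put
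\[
V_c(I)=\sum_{j:\,q_j=c}e_j+\sum_{y\in I}w_{c+1}(y)\,v_{c+1}(y)\,.
\]
Sorting fillings by their entry of content $c+1$ shows that
\begin{equation}\label{eq:rec}
v_c(x)=V_c\big(I_c(x)\big)\quad\text{if } c\geq c_0\,,\qquad\qquad
h_i=V_c(X)\quad\text{if } p_i=c+1\,.
\end{equation}

For $c_0-1\leq c\leq c_1$ and a filling $m$ of $D_{\leq c}$, let $H_c(m)$ be the $n\times n$ matrix whose $i$-th row is
\begin{equation}\label{eq:Hc}
\begin{cases}
h_i & \text{if } c<p_i\,,\\
v_c(m(t)) & \text{if $\theta_i$ has a box $t$ of content $c$,}\\
e_i & \text{if } c>q_i\,.
\end{cases}
\end{equation}
For $c=c_0-1$ this is $H$. For $c=c_1$ it is the identity matrix, because $D_{c_1}$ is a single box. The theorem therefore follows by iterating the identity
\begin{equation}\label{eq:step}
\det H_c(m)=\sum_{m'}\ \prod_{u\in D_{c+1}}w_{c+1}\big(m'(u)\big)\cdot\det H_{c+1}(m')
\qquad(c_0-1\leq c<c_1)\,,
\end{equation}
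in which $m'$ runs over the fillings of $D_{\leq c+1}$ extending $m$.

To prove \eqref{eq:step}, use the left numbering in \eqref{eq:picture} if $R_\Theta$ steps to the right from content $c$, and the right numbering otherwise. Then $t_{s-1}$, if it is in $D$, lies in the same ribbon as $u_s$. Put
\[
I_s=I_c(m(t_s))\ \text{ if } t_s\in D\,,\qquad
I_0=X\ \text{ if } t_0\notin D\,,\qquad
I_r=\emptyset\ \text{ if } t_r\notin D\,.
\]
The entries of $m$ increase down $D_c$, since $m(i,j)<m(i+1,j)\leq m(i+1,j+1)$. Hence $I_0\supseteq I_1\supseteq\dots\supseteq I_r$. An entry $y$ in $u_s$ satisfies the condition imposed by $t_{s-1}$ if and only if $y\in I_{s-1}$, and the condition imposed by $t_s$ if and only if $y\notin I_s$. Thus the extensions $m'$ are given by independent choices
\begin{equation}\label{eq:ext}
m'(u_s)\in I_{s-1}\setminus I_s\qquad(1\leq s\leq r)\,.
\end{equation}

By \eqref{eq:rec}, the ribbon through $u_s$ has the row $V_c(I_{s-1})$ in $H_c(m)$. This includes the case $s=1$, $t_0\notin D$, in which the ribbon starts at $u_1$. If $t_r\in D$, then $t_r$ is the ending box of a further ribbon $\theta_l$, whose row is $V_c(I_r)$. If $t_r\notin D$, then no ribbon ends in $D_c$ and $V_c(I_r)=0$. In both cases the determinant is unchanged if, for $s=1,\dots,r$ in this order, we replace the row $V_c(I_{s-1})$ by
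\begin{equation}\label{eq:diff}
V_c(I_{s-1})-V_c(I_s)=\sum_{y\in I_{s-1}\setminus I_s}w_{c+1}(y)\,v_{c+1}(y)\,.
\end{equation}
If $t_r\in D$, column $l$ now has a $1$ in row $l$ and zeros elsewhere. Indeed $q_l=c$, so the $l$-th coordinate vanishes in $v_{c+1}(y)$, in $h_i$ for $p_i>c+1$, and in $e_i$ for $q_i<c$. We may therefore also replace row $l$ by $e_l$.

All rows other than the $r$ rows \eqref{eq:diff} now agree with those of $H_{c+1}(m')$. Expanding these $r$ rows by multilinearity gives a sum over the choices \eqref{eq:ext}, and this sum is the right-hand side of \eqref{eq:step}.
\end{proof}

\begin{example}
Take the square \eqref{eq:square}, cut as in \eqref{eq:squaredet}. Its contents are $-1,0,1$, and $v_0(y)=(g(y),1)$ with $g(y)=\sum_{y\leq z<M}w_1(z)$. With all indices in $X$, the three steps of the proof read
\begin{align*}
\det H&=\sum_{x}w_{-1}(x)\det\begin{pmatrix}\sum_{y<x}w_0(y)\,v_0(y)\\[2pt] \sum_{y'}w_0(y')\,v_0(y')\end{pmatrix}\\
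&=\sum_{y<x\leq y'}w_{-1}(x)\,w_0(y)\,w_0(y')\det\begin{pmatrix}g(y)&1\\ g(y')&1\end{pmatrix}\\
&=\sum_{y<x\leq y'}\ \sum_{y\leq z<y'}w_{-1}(x)\,w_0(y)\,w_0(y')\,w_1(z)\,.
\end{align*}
\end{example}

\begin{remark}
Starting the iteration of \eqref{eq:step} at an arbitrary $c$ gives a little more than the theorem: $\det H_c(m)$ is the total weight of the ways to complete the partial filling $m$ to all of $D$.
\end{remark}

\section{The formula for regularized Schur multiple zeta values}\label{sec:reg}

For $A=\R$ and $f(m,k)=m^{-k}$, the sum $\sfm(\kk)$ is the truncated Schur multiple zeta value $\zeta_M(\kk)$. Its regularization is defined by its behaviour as $M\to\infty$. Put $L_M=\log M+\gamma$, where $\gamma$ is Euler's constant. Let $\mathcal A$ be the set of real sequences $(a_M)_{M\geq1}$ such that
\[
a_M=P(L_M)+O\big(L_M^{J}/M\big)
\]
for some $P\in\R[T]$ and some $J\geq0$. The polynomial $P$ is unique, since $P(L_M)\to0$ forces $P=0$. Adding and multiplying such expansions shows that $\mathcal A$ is a ring and that $(a_M)\mapsto P$ is a ring homomorphism $\mathcal A\to\R[T]$.

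The next lemma is \cite[Lemma 3.1]{BC} and goes back to \cite{IKZ} for multiple zeta values. It is needed only to define $\zr$, and we include the standard argument.

\begin{lemma}
For every Young tableau $\kk$, the sequence $(\zeta_M(\kk))_{M\geq1}$ lies in $\mathcal A$.
\end{lemma}

\begin{proof}
Group the semi-standard tableaux by the relative order of their entries, ties included. This writes $\zeta_M(\kk)$ as a finite sum of terms
\[
\sum_{0<m_1<\dots<m_r<M}m_1^{-l_1}\cdots m_r^{-l_r}\,,
\]
whose indices $(l_1,\dots,l_r)\in\Z_{>0}^r$ do not depend on $M$. By induction on $r$ it suffices to show that $(a_M)\in\mathcal A$ implies $(\sum_{m<M}a_mm^{-l})\in\mathcal A$ for $l\geq1$.

Let $P$ be the polynomial of $(a_M)$. Choose $Q\in\R[T]$ with $Q'=P$ if $l=1$, and take $Q=0$ if $l\geq2$. Since $L_{m+1}-L_m=1/m+O(1/m^2)$, Taylor's formula gives
\[
a_mm^{-l}=Q(L_{m+1})-Q(L_m)+O\big(L_m^{J}/m^2\big)
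\]
for some $J$. The error terms form a convergent series whose tail from $M$ on is $O(L_M^J/M)$. Hence $\sum_{m<M}a_mm^{-l}=Q(L_M)+C+O(L_M^J/M)$ for a constant $C$.
\end{proof}

The polynomial attached to $(\zeta_M(\kk))$ is the \emph{regularized Schur multiple zeta value} $\zr(\kk)\in\R[T]$. It equals $\zeta(\kk)=\lim_{M\to\infty}\zeta_M(\kk)$ whenever this limit is finite.

\begin{theorem}[{\cite[Theorem 3.3]{BC}}]\label{thm:reg}
For $D$, $\Theta$ and $\kk$ as in Theorem \ref{thm:main}, we have in $\R[T]$
\[
\zr(\kk)=\det\Big(\zr\big(R^\kk_\Theta(i,j)\big)\Big)_{1\leq i,j\leq n}\,,
\]
where the $(i,j)$-entry is $1$ if $p_i=q_j+1$ and $0$ if $p_i>q_j+1$.
\end{theorem}

\begin{proof}
With $f(m,k)=m^{-k}$ and $M$ varying, Theorem \ref{thm:main} is an identity in the ring $\mathcal A$. Apply the homomorphism $\mathcal A\to\R[T]$.
\end{proof}

\begin{corollary}\label{cor:ribbon}
Let $\kk$ be diagonally constant of edge-connected shape $D$, and let $R$ be any ribbon with the same contents as $D$, filled with the $k_c$. Then $\sfm(\kk)$ is a polynomial with integer coefficients in the values of $\sfm$ on the subribbons of $R$. The same holds for $\zr$.
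\end{corollary}

\begin{proof}
By Lemma \ref{lem:cut}, Theorems \ref{thm:main} and \ref{thm:reg} apply to the decomposition cut out by $R$.
\end{proof}

\section{Application to checkerboard style values}\label{sec:checker}

We close with the principal application given in \cite{BC}. A \emph{$1$-$3$ checkerboard} is a Young tableau with entries in $\{1,3\}$ in which adjacent entries differ. A \emph{stair} is a $1$-$3$ checkerboard on a ribbon in which every step from a $1$ goes to the right and every step from a $3$ goes upwards. Bachmann and Yamasaki \cite[Theorems 3.4 and 3.5]{BY} evaluated all stairs with at least two boxes. For $n\geq1$ their values are as follows.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|l}
\text{first entry}&\text{last entry}&\text{boxes}&\text{value of }\zeta\\ \hline
1&1&2n+1&2\cdot4^{-n}\zeta(4n+1)\\
3&3&2n+1&4^{-n}\zeta(4n+3)\\
3&1&2n&4^{-n}\zeta^\star(\{4\}^n)\\
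1&3&2n&\sum_{k=0}^n4^{-k}\zeta^\star(\{4\}^k)\,\zeta(\{4\}^{n-k})
\end{array}
\]
Here $\zeta(\{4\}^n)$ and $\zeta^\star(\{4\}^n)$ are the $n$-th elementary and complete symmetric functions of $1^{-4},2^{-4},3^{-4},\dots$. They lie in $\Q\pi^{4n}$ by Newton's identities and Euler's formula for $\zeta(4k)$.

\begin{corollary}[{\cite[Theorem 4.3]{BC}}]
If $\kk$ is a $1$-$3$ checkerboard, then
\[
\zr(\kk)\in\Q[\pi^4,\zeta(3),\zeta(5),\zeta(7),\dots][T]\,.
\]
\end{corollary}

\begin{proof}
The sums $\zeta_M$, and hence $\zr$, are multiplicative over the edge-connected components of the shape, so we may assume that the shape is connected. Then $\kk$ is diagonally constant, and we take for $R$ in Corollary \ref{cor:ribbon} the stair with entries $k_c$. Each subribbon of $R$ is again a stair. Its value is therefore in the table, or is $\zr(1)=T$ or $\zeta(3)$.
\end{proof}

Stairs are used as cutting ribbons in \cite{BC} for special shapes, while the general case is treated there with columns. Using stairs throughout avoids the evaluation of the divergent columns in \cite[Proposition 4.2]{BC}.

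\end{document}
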